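\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\title[Sparse polynomial identities of matrices]%
      {Sparse polynomial identities and the Amitsur--Levitzki theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
We show that a multilinear polynomial identity of $n\times n$ matrices
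in characteristic zero has at least $n^{(2-o(1))n}$ monomials. The
exponent is optimal, since the standard identity has $(2n)!$
monomials. The bound persists when each variable has degree $n^{o(1)}$,
and it determines the least size of matrices on which all such
polynomials with $s$ monomials can be tested, namely
$(\frac12+o(1))\ln s/\ln\ln s$. For identities which are linear in all
variables but one, the least number of monomials is exactly $(n+1)!$.
\end{abstract}\maketitle

\section*{Introduction}\noindent
Let $\Bbbk$ be a field of characteristic zero and let $\Mat_n$ be the
algebra of $n\times n$ matrices over $\Bbbk$. By an \emph{identity} of
$\Mat_n$ we mean a nonzero polynomial in noncommuting variables which
vanishes under every substitution of elements of $\Mat_n$. The
Amitsur--Levitzki theorem \cite{AL} says that the standard polynomial
\begin{equation}\label{e:standard}
\sum_{\pi\in\Sym_{2n}} \sgn(\pi)\, x_{\pi(1)}x_{\pi(2)}\cdots x_{\pi(2n)}
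\end{equation}
is an identity of $\Mat_n$ of least degree. We are concerned with the
corresponding problem for the number of monomials. Arvind, Joglekar,
Mukhopadhyay and Raja \cite{AJMR} proved that every identity of $\Mat_n$
has more than $2^{n-1}$ monomials, whereas \eqref{e:standard} has
$(2n)!=n^{(2+o(1))n}$. Our main theorem closes this gap, up to the
$o(1)$ in the exponent, when no variable is repeated too often.

\begin{thm}\label{t1}
Let $n\ge2$ and $\delta\ge1$. An identity of $\Mat_n$ which has degree
at most $\delta$ in each variable has at least
\[
\Big(\frac{n}{C\,\delta^2\ln^2 n}\Big)^{2n}
\]
monomials, where $C=2e^7$. In particular, the least number of monomials
in a multilinear identity of $\Mat_n$ is $n^{(2+o(1))n}$.
\end{thm}

Neither the total degree nor the number of variables is restricted
here. Some restriction on $\delta$ is needed to obtain the exponent
$2n$. Indeed, by the Cayley--Hamilton theorem, $\Mat_n$ satisfies the
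classical identity of algebraicity
\begin{equation}\label{e:alg}
\sum_{\pi} \sgn(\pi)\,
x^{\pi(0)}y_1x^{\pi(1)}y_2\cdots y_nx^{\pi(n)},
\end{equation}
in which $\pi$ runs over the $(n+1)!$ permutations of $\{0,\dots,n\}$.
This identity is the shortest of its kind.

\begin{thm}\label{t2}
Among the identities $f(x,y_1,\dots,y_m)$ of $\Mat_n$ which are
multilinear in $y_1,\dots,y_m$, with $m$ and the degree in $x$
arbitrary, the least number of monomials is $(n+1)!$.
\end{thm}

Apart from \cite{AJMR}, the closest earlier work concerns commuting
variables. Draisma, Kahle and Wiersig \cite[Thm.~3.1]{DKW}, improving on
Kahle and Wiersig \cite{KW}, showed that a nonzero polynomial which
vanishes on all matrices of rank at most $n$ has at least $(n+1)!$
terms. In Section~\ref{s1} we recall how a multilinear identity gives
rise to such a polynomial. Their theorem thus yields the lower bound
$(n+1)!$ for multilinear identities, roughly the square root of the
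bound in Theorem~\ref{t1}. In Section~\ref{s2} we adapt their induction
to prove Theorem~\ref{t2}.

Theorem~\ref{t1} is proved in Section~\ref{s3}, which does not depend on
Section~\ref{s2}. The exponent doubles because all the permutations
involved have the same sign. This allows us to transpose Young diagrams,
a device taken from Razmyslov's work \cite{Razmyslov} on the
Nagata--Higman theorem. To use it we must first confine the permutations
to a product of small symmetric groups, and we do that by a random
choice of blocks. Section~\ref{s4} gives the consequence for identity
testing. For polynomials with no restriction at all on their degrees we
do not improve on \cite{AJMR}, and that case is left as a question.

\section{Identities and matrices of bounded rank}\label{s1}\noindent
Write $\Sym(X)$ for the symmetric group of a finite set $X$. To a
function $c:\Sym(X)\to\Bbbk$ we attach the polynomial
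\[
P_c(Z)=\sum_{\sigma\in\Sym(X)} c(\sigma)\prod_{a\in X} z_{a,\sigma(a)}
\]
in the entries of an $X\times X$ matrix $Z=[z_{a,b}]$. Its terms are
indexed by the set $\supp(c)$ of those $\sigma$ with $c(\sigma)\ne0$.

Now let $g=\sum_{\pi\in\Sym_m} g_\pi\, y_{\pi(1)}\cdots y_{\pi(m)}$ be a
multilinear polynomial and put $X=\{0,1,\dots,m\}$. The \emph{cycle
function} of $g$ is the function $c$ which takes the value $g_\pi$ at
the cycle $(0,\pi(1),\dots,\pi(m))$ and vanishes at every permutation
which is not an $(m+1)$-cycle. The following observation belongs to the
theory of trace identities \cite{Razmyslov,Procesi}.

\begin{prop}\label{p1}
If $g$ is a multilinear identity of $\Mat_n$ with cycle function $c$,
then $P_c$ vanishes on all matrices of rank at most $n$.
\end{prop}

\begin{proof}
If $\rank Z\le n$, then $z_{a,b}=u_av_b$ for suitable row vectors $u_a$
and column vectors $v_b$ of length $n$. Substitute the $n\times n$
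matrix $v_au_a$ for $y_a$. Then
\[
0=u_0\,g\,v_0=\sum_\pi g_\pi\,
(u_0v_{\pi(1)})(u_{\pi(1)}v_{\pi(2)})\cdots(u_{\pi(m)}v_0)=P_c(Z).
\qedhere
\]
\end{proof}

An identity of higher degree than \eqref{e:standard} may well have fewer
monomials, so the problem cannot be reduced to degree $2n$.

\begin{example}\label{ex1}
If $a,b\in\Mat_2$ have trace zero, then $ab+ba$ is a scalar matrix.
Hence $\Mat_2$ satisfies the linearized Hall identity
\[
\big[\,[y_1,y_2][y_3,y_4]+[y_3,y_4][y_1,y_2],\ y_5\,\big].
\]
It has $16$ monomials, while the standard identity of $\Mat_2$ has $24$.
\end{example}

\section{Identities linear in all variables but one}\label{s2}\noindent
The proof of Theorem~\ref{t2} follows the induction in
\cite[\S3]{DKW}. We cannot simply quote that result, as the
substitutions available to us produce only certain special matrices of
rank at most $n$.

\begin{prop}\label{p2}
Let $X$ be a finite set and let $\Omega$ be a finite, linearly
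independent set of polynomial functions on $\Bbbk^N$. Let $P$ be a
nonzero polynomial in commuting variables $z_{a,\omega}$ $(a\in X$,
$\omega\in\Omega)$, each monomial of which has the form
$\prod_{a\in X}z_{a,\omega(a)}$. Suppose that $P$ vanishes under all
substitutions
\begin{equation}\label{e:subst}
z_{a,\omega}=\sum_{i=1}^n u_{a,i}\,\omega(p_i)
\qquad(u_{a,i}\in\Bbbk,\ p_i\in\Bbbk^N).
\end{equation}
Then $P$ has at least $(n+1)!$ terms.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\Omega_a$ be
the set of $\omega$ such that $z_{a,\omega}$ occurs in $P$.

Suppose that $|\Omega_a|\le n$ for all $a$. By linear independence, the
$n\times|\Omega_a|$ matrix $[\omega(p_i)]$ has rank $|\Omega_a|$ for all
$(p_1,\dots,p_n)$ in a nonempty Zariski open set. Choose the points so
that this holds for every $a$ at once. By varying the $u_{a,i}$ we can
then assign arbitrary values to all the variables occurring in $P$. This
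forces $P=0$, a contradiction.

So $|\Omega_a|\ge n+1$ for some $a$. Write
$P=\sum_{\omega\in\Omega_a}z_{a,\omega}P_\omega$, where each $P_\omega$
is nonzero and has the same form as $P$, with $X\setminus\{a\}$ in place
of $X$. In \eqref{e:subst}, take $(u_{a,1},\dots,u_{a,n})=(0,\dots,0,1)$
and $u_{b,n}=0$ for all $b\ne a$. We obtain
$\sum_\omega\omega(p_n)P_\omega=0$, where the $P_\omega$ are evaluated
at an arbitrary substitution of type \eqref{e:subst} with $n-1$ points.
These values do not depend on $p_n$, so they all vanish, by the linear
independence of $\Omega_a$. By induction each $P_\omega$ has at least
$n!$ terms, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In view of \eqref{e:alg}, only the lower bound needs proof. Let $f$ be
an identity of the stated kind and put $X=\{0,\dots,m\}$. Substitute
$\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ for $x$ and $v_au_a$
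for $y_a$, and multiply by $u_0$ on the left and $v_0$ on the right. The
word $x^{e_0}y_{a_1}x^{e_1}\cdots y_{a_m}x^{e_m}$ becomes
\begin{equation}\label{e:word}
\prod_{j=0}^m z_{a_j,(a_{j+1},e_j)},\qquad\text{where}\quad
z_{a,(b,e)}=\sum_{i=1}^n u_{a,i}\,\lambda_i^e\,v_{b,i}
\end{equation}
and $a_0=a_{m+1}=0$. This is a substitution of type \eqref{e:subst}, with
$p_i=(\lambda_i,v_{0,i},\dots,v_{m,i})$ and with $\Omega$ consisting of
distinct monomials in these $m+2$ coordinates. A word can be read off
from the formal product in \eqref{e:word}, by starting at the factor
with first index $0$. Thus the resulting polynomial $P$ has exactly as
many terms as $f$, and Proposition~\ref{p2} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}\noindent
Say that a function on a group of permutations has \emph{constant sign}
if all the permutations in its support have the same sign. Cycle
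functions have this property. Given such a function $c$ with small
support, we shall construct a matrix $Z$ of small rank with
$P_c(Z)\ne0$. Throughout this section $t>h\ge1$ are integers, to be
chosen at the end.

We need three standard facts about the Specht modules $S^\lambda$
($\lambda\vdash h$) in characteristic zero; see \cite{James}. They are
absolutely irreducible and form a complete set of irreducible
$\Bbbk[\Sym_h]$-modules. We have $S^\lambda\otimes\sgn\cong
S^{\lambda'}$, where $\lambda'$ is the transpose of $\lambda$. Finally,
$S^\lambda$ is a submodule of the Young permutation module $M^\lambda$.
Hence it occurs in $(\Bbbk^{\ell})^{\otimes h}$, with $\Sym_h$ permuting
the factors, where $\ell=\ell(\lambda)$ is the number of rows of
$\lambda$.

\begin{prop}\label{p3}
Let $I_1,\dots,I_r$ be disjoint sets of size $h$, and let $c$ be a
nonzero function of constant sign on
$W=\Sym(I_1)\times\cdots\times\Sym(I_r)$. Then there are
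$I_j\times I_j$ matrices $Z_j$ such that
\[
\sum_{j=1}^r\rank Z_j\le\frac{r(h+1)}2
\qquad\text{and}\qquad
\sum_{\pi\in W}c(\pi)\prod_{j=1}^r\prod_{a\in I_j}(Z_j)_{a,\pi(a)}\ne0 .
\]
\end{prop}

\begin{proof}
Since $\Bbbk[W]$ is semisimple, the element $\hat c=\sum c(\pi)\pi$ acts
as a nonzero operator on some $S^{\lambda^1}\otimes\cdots\otimes
S^{\lambda^r}$. The automorphism $\pi\mapsto\sgn(\pi)\pi$ of $\Bbbk[W]$
sends $\hat c$ to $\pm\hat c$, so the same is true after all the
$\lambda^j$ are transposed. The first row and first column of a diagram
$\lambda\vdash h$ have one box in common, whence
$\ell(\lambda)+\ell(\lambda')\le h+1$. Transposing if necessary, we may
therefore assume that the numbers $\ell_j=\ell(\lambda^j)$ have sum at
most $r(h+1)/2$.

It follows that $\hat c$ acts as a nonzero operator on
$\bigotimes_j(\Bbbk^{\ell_j})^{\otimes I_j}$. This space has a basis
$e_\kappa$ indexed by the functions $\kappa$ on $\bigcup_jI_j$ with
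$\kappa(I_j)\subseteq\{1,\dots,\ell_j\}$, and $\pi
e_\kappa=e_{\kappa\pi^{-1}}$. Choose $\kappa,\kappa'$ such that
$e_{\kappa'}$ has a nonzero coefficient in $\hat c\,e_\kappa$. For
$a,b\in I_j$, let $(Z_j)_{a,b}$ be $1$ if $\kappa(a)=\kappa'(b)$ and $0$
otherwise. Then $Z_j$ has at most $\ell_j$ distinct rows, so $\rank
Z_j\le\ell_j$. The sum over $W$ in the statement is precisely the chosen
coefficient.
\end{proof}

We now turn to the choice of the blocks $I_j$. Let $\F$ be a nonempty
subset of $\Sym(X)$. Call a point $a\in X$ \emph{wide} for $\F$ if the
set
\[
\F(a)=\{\sigma(a)\mid\sigma\in\F\}
\]
has at least $t$ elements, and call $\F$ \emph{thin} if it has fewer
than $t$ wide points. A point which is wide for a subset of $\F$ is also
wide for $\F$. The next Lemma takes the place of the halving argument in
\cite{AJMR}.

\begin{lem*}
For every nonempty $\F\subseteq\Sym(X)$, at least one of the following
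holds.
\begin{enumerate}
\item There are $\tau\in\F$ and a set $D_0$ of fewer than $h$ points,
  all wide for $\F$, such that $\{\sigma\in\F\mid\sigma=\tau\text{ on
  }D_0\}$ is thin.
\item There are $h$-element sets $I,J\subseteq X$, with all points of
  $I$ wide for $\F$, such that
  \[
  0<\big|\{\sigma\in\F\mid\sigma(I)=J\}\big|\le \frac{h!}{t^h}\,|\F|.
  \]
\end{enumerate}
\end{lem*}

\begin{proof}
Assume that (a) fails. We choose points $a_1,b_1,\dots,a_h,b_h$ at
random, in this order. Suppose that the first $i-1$ pairs have been
chosen, and that
\[
\G_i=\{\sigma\in\F\mid\sigma(a_j)=b_j\text{ for all }j<i\}
\]
is nonempty. It is not thin, because (a) fails. Choose $a_i$ uniformly
among the wide points of $\G_i$, and then $b_i$ uniformly in
$\G_i(a_i)$. Each of these choices is made among at least $t$
possibilities, and $\G_{i+1}$ is again nonempty. The $a_i$ are distinct,
since $a_j$ is not wide for $\G_i$ when $j<i$. Put $I=\{a_1,\dots,a_h\}$
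and $J=\{b_1,\dots,b_h\}$. Every element of $\G_{h+1}$ maps $I$ onto
$J$, so the first inequality in (b) holds for every outcome.

Fix $\sigma\in\F$ and $\rho\in\Sym_h$, and consider the event that
\[
\sigma(a_i)=b_{\rho(i)}\qquad(i=1,\dots,h).
\]
These equations divide the $2h$ choices into $h$ disjoint pairs. As
$\sigma$ is a bijection, each equation prescribes the later choice in
its pair in terms of the earlier one. Conditionally on all preceding
choices, the later one takes the prescribed value with probability at
most $1/t$. So the event has probability at most $t^{-h}$. Summing over
$\rho$ and $\sigma$, we find that the expected number of $\sigma\in\F$
with $\sigma(I)=J$ is at most $h!\,t^{-h}|\F|$. Some outcome therefore
satisfies (b).
\end{proof}

\begin{prop}\label{p4}
Let $c$ be a nonzero function of constant sign on $\Sym(X)$ such that
$P_c$ vanishes on all matrices of rank at most $n$. Then there are an
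integer $r\ge0$ with
\begin{equation}\label{e:r}
r>\frac{2(n-3t)}{h+1},
\end{equation}
a set $I\subseteq X$ of size $rh$, and an element $\sigma_0\in\supp(c)$,
such that
\begin{equation}\label{e:rare}
\big|\{\sigma\in\supp(c)\mid\sigma=\sigma_0\text{ on }I\}\big|
\le\Big(\frac{h!}{t^h}\Big)^{r}\,|\supp(c)|.
\end{equation}
\end{prop}

\begin{proof}
Put $\F_0=\supp(c)$. As long as alternative (b) of the Lemma holds for
$\F_{j-1}$, let $I_j,J_j$ be sets which it provides, and put
\[
\F_j=\{\sigma\in\F_{j-1}\mid\sigma(I_j)=J_j\}.
\]
Since $h<t$, no point of $I_1\cup\dots\cup I_j$ is wide for $\F_j$.
Hence the sets $I_j$ are disjoint, and the process stops at some
$\F_r$. Alternative (a) holds for $\F_r$; let $\G\subseteq\F_r$ be the
resulting thin set and $D_0$ the set of points whose images were
prescribed. Fix $\sigma_0\in\G$ and put $I=I_1\cup\dots\cup I_r$. An
element of $\supp(c)$ which agrees with $\sigma_0$ on $I$ lies in
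$\F_r$, so \eqref{e:rare} holds.

It remains to prove \eqref{e:r}. Let $D$ be the union of $D_0$ and the
set of wide points of $\G$. Then $|D|<h+t<2t$. All points of $D$ are
wide for $\F_r$, so $D$ is disjoint from $I$. Put $L=X\setminus(I\cup
D)$, and note that $|\G(a)|<t$ for $a\in L$.

Regard $W=\prod_j\Sym(I_j)$ as a subgroup of $\Sym(X)$. The function
$\pi\mapsto c(\sigma_0\pi)$ on $W$ is nonzero and has constant sign. Let
$Z_1,\dots,Z_r$ be the matrices which Proposition~\ref{p3} provides for
it. Choose distinct elements $\theta_b\in\Bbbk$ ($b\in X$), and define
the rows of an $X\times X$ matrix $Z$ as follows.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $a\in I_j$, put $z_{a,\sigma_0(a')}=(Z_j)_{a,a'}$ for $a'\in
  I_j$, and $z_{a,b}=0$ for $b\notin J_j$.
\item If $a\in D$, put $z_{a,\sigma_0(a)}=1$, and $z_{a,b}=0$ for all
  other $b$.
\item If $a\in L$, put $z_{a,b}=\varphi_a(\theta_b)$ for all $b\in X$.
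  Here $\varphi_a$ is a polynomial of degree less than $t$ which takes
  the value $1$ at $\theta_{\sigma_0(a)}$ and vanishes at $\theta_b$ for
  all other $b\in\G(a)$.
\end{enumerate}
The rows in (i) span a space of dimension at most $r(h+1)/2$, and there
are fewer than $2t$ rows in (ii). The rows in (iii) lie in the span of
the vectors $(\theta_b^{\,e})_{b\in X}$ with $0\le e<t$. Thus
\begin{equation}\label{e:rank}
\rank Z<\frac{r(h+1)}2+3t .
\end{equation}

Suppose that $\sigma\in\supp(c)$ and $\prod_az_{a,\sigma(a)}\ne0$. By
(i) we have $\sigma(I_j)=J_j$ for all $j$, so $\sigma\in\F_r$. By (ii),
$\sigma$ agrees with $\sigma_0$ on $D\supseteq D_0$, so $\sigma\in\G$.
For $a\in L$ it follows that $\sigma(a)\in\G(a)$, and then (iii) forces
$\sigma(a)=\sigma_0(a)$. Hence $\sigma\in\sigma_0W$, and
\[
P_c(Z)=\sum_{\pi\in W}c(\sigma_0\pi)
\prod_{j=1}^r\prod_{a\in I_j}(Z_j)_{a,\pi(a)}\ne0 .
\]
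Therefore $\rank Z>n$, which together with \eqref{e:rank} gives
\eqref{e:r}.
\end{proof}

All that is left is to linearize, and to choose $h$ and $t$.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $q=n/(2\delta^2\ln^2n)$, so that the claimed bound is
$(q/e^7)^{2n}$. There is nothing to prove if $q\le e^7$. We may thus
assume that $q>e^7$, which implies $n\ge100$ and $q\le n$. Take
\[
h=\lceil\ln n\rceil,\qquad t=\lceil n/\ln n\rceil .
\]
Then $h<t$, $h\le2\ln n$ and $t\le 2n/\ln n$.

Let $f(x_1,\dots,x_d)$ be an identity as in the theorem, with $s$
monomials. Since $\Bbbk$ is infinite, the nonzero multihomogeneous
components of $f$ are identities. So we may assume that $f$ is
homogeneous of degree $\delta_i\le\delta$ in each $x_i$. Put
$m=\sum\delta_i$, and partition $\{1,\dots,m\}$ into sets $X_i$ of size
$\delta_i$. Substitute $\sum_{a\in X_i}y_a$ for $x_i$, and let $g$ be the
multilinear component of the result. Then $g$ is an identity of
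$\Mat_n$. Let $c$ be its cycle function, on $X=\{0,\dots,m\}$.

The group $H=\prod_i\Sym(X_i)$ fixes $0$ and acts on $\supp(c)$ by
conjugation, that is, by renaming the letters in the monomials of $g$.
This action is free and its orbits correspond to the monomials of $f$.
So $|\supp(c)|=s|H|$.

By Proposition~\ref{p1} we may apply Proposition~\ref{p4} to $c$,
obtaining $r$, $I$ and $\sigma_0$. The orbits of $H$ on $X$ have size at
most $\delta$, so the pointwise stabilizer of $I\cup\sigma_0(I)$ has
index at most $\delta^{2rh}$ in $H$. The conjugates of $\sigma_0$ under
this stabilizer are distinct elements of $\supp(c)$, and they all agree
with $\sigma_0$ on $I$. Hence \eqref{e:rare} gives
\[
\frac{|H|}{\delta^{2rh}}\le\Big(\frac{h!}{t^h}\Big)^{r}s\,|H|,
\qquad\text{and so}\qquad
s\ge\Big(\frac{t}{h\delta^2}\Big)^{rh}\ge q^{rh}.
\]
By \eqref{e:r},
\[
rh>\frac{2nh}{h+1}-6t\ge 2n-\frac{2n}{\ln n}-\frac{12n}{\ln n}
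=2n-\frac{14n}{\ln n}.
\]
As $1<q\le n$, we conclude that
\[
s\ge q^{2n}\,n^{-14n/\ln n}=(q/e^7)^{2n}.
\]
The last assertion of the theorem follows by taking $\delta=1$ and
comparing with \eqref{e:standard}.
\end{proof}

\begin{rmk}\label{r1}
(i) With $H$ trivial, the same computation applies to any nonzero
function $c$ of constant sign. Thus if $P_c$ vanishes on the matrices of
rank at most $n$ and involves only even permutations, then it has at
least $(n/(C\ln^2n))^{2n}$ terms. Without the parity condition a minor of
order $n+1$ has only $(n+1)!$ terms.
(ii) If $g$ is a nonconstant polynomial whose values on $\Mat_n$ are
scalar, and $y$ is a new variable, then $gy-yg$ is an identity with at
most twice as many monomials. So half the bound of Theorem~\ref{t1}
holds for central polynomials.
\end{rmk}

\begin{rmk}\label{r2}
Characteristic zero was used only in Proposition~\ref{p3}, where it is
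enough that $h!$ be invertible. Hence Theorem~\ref{t1} also holds over
an infinite field of characteristic greater than $\lceil\ln n\rceil$.
Theorem~\ref{t2} holds over every infinite field.
\end{rmk}

\section{Connections with identity testing}\label{s4}\noindent
Bogdanov and Wee \cite{BW} test whether a noncommutative polynomial is
zero by evaluating it at random matrices, of a size for which it cannot
be an identity. For a polynomial with $s$ monomials, the size
$\lceil\log_2s\rceil+1$ is sufficient, by \cite{AJMR}. Let $N(s,\delta)$
be the least $n$ such that $\Mat_n$ has no identity with at most $s$
monomials and of degree at most $\delta$ in each variable.

\begin{cor*}
If $s\to\infty$ and $1\le\delta\le(\ln s)^{o(1)}$, then
\[
N(s,\delta)=\Big(\frac12+o(1)\Big)\frac{\ln s}{\ln\ln s}.
\]
\end{cor*}

\begin{proof}
Write $L=\ln s$. If $n\le L/(2\ln L)$ and $s$ is large, then
$\ln (2n)!\le2n\ln(2n)\le L$. So the multilinear identity
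\eqref{e:standard} has at most $s$ monomials, which gives the lower
bound on $N(s,\delta)$.

Now fix $\varepsilon>0$ and take $n=\lceil(\frac12+\varepsilon)L/\ln
L\rceil$. The logarithm of the bound in Theorem~\ref{t1} is
\[
2n\,(1+o(1))\ln L=(1+2\varepsilon+o(1))L ,
\]
which exceeds $L$ for large $s$. Hence $N(s,\delta)\le n$.
\end{proof}

Our arguments say nothing new about identities in which two or more
variables have large degree. In that generality the least number of
monomials is known to us only to lie between $2^{n-1}$ and $(n+1)!$.
Theorem~\ref{t2} suggests that the upper bound is the truth.

\begin{quest}
Does every identity of $\Mat_n$ have at least $(n+1)!$ monomials?
\end{quest}

In the multilinear case Theorem~\ref{t1} leaves a factor $(\ln
n)^{O(n)}$ undetermined, and Example~\ref{ex1} shows that $(2n)!$ is not
the exact answer for $n=2$.

\begin{quest}
Is the standard polynomial a multilinear identity of $\Mat_n$ with the
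fewest monomials, for all sufficiently large $n$?
\end{quest}

\end{document}
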